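\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Large deviations at spectra with two atoms]{Large deviations of discrete Wigner matrices at spectra with two atoms}
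\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large deviation rate, at speed $N^2$, of the spectral measure of a Wigner matrix with finitely supported entries at every measure carried by two points. This includes random sign matrices and dense Erd\H{o}s--R\'enyi graphs. We also find all the measures at which the rate is finite. The upper bound comes from showing that only $e^{o(N^2)}$ matrices over a finite alphabet have a Gram matrix prescribed up to $o(\sqrt N)$ in each entry. In particular, approximate Hadamard matrices have zero entropy.
\end{abstract}

\maketitle

\section{Introduction and main results}

Wigner's semicircle law was first proved for matrices of random signs \cite{W}. The probability that the spectrum takes some other shape was found by Ben Arous and Guionnet \cite{BG} when the entries are Gaussian. For random signs, and more generally for bounded entries, this is a long-standing open problem, see \cite{G1,G2}. Concentration of measure shows that the probability is at most $e^{-cN^2}$ \cite{GZ}, but it does not identify the constant. Here we compute the constant at every measure carried by two points, for any entry law with finite support. We also show that these measures are the least likely among all centred measures of the same variance.

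Beyond the Gaussian case, large deviation principles for the spectral measure are known when the entries have stretched exponential tails, by Bordenave and Caputo \cite{BC}, and when the matrix is sparse, by Augeri \cite{Au}. In both cases the speed is lower than $N^2$. The principle of Chatterjee and Varadhan \cite{CV} has speed $N^2$ but concerns eigenvalues of order $N$. Very recently Buc-d'Alch\'e and Hiesmayr \cite{BH} gave a formal series for the rate of a Gaussian matrix perturbed by a small Wigner matrix. They point out that sign matrices cannot be treated as such a perturbation: the Gaussian rate is infinite at every measure with an atom, while the rate for signs is finite at $\delta_0$. Our results concern this non-perturbative side of the problem.

A second motivation comes from Hadamard matrices. Cugliandolo, Kurchan, Parisi and Ritort \cite{CKPR} studied a model of glasses whose states are sign matrices and whose energy measures how far the rows are from being orthogonal. They estimated its transition temperature by taking the low energy states to have very small entropy. For exact Hadamard matrices, Ferber, Jain and Zhao \cite{FJZ} proved the bound $2^{(1-c)N^2/2}$ and singled out $2^{o(N^2)}$ as a goal. Their argument counts solutions of exact linear equations. For large deviations one needs considerably more, because the spectral measure does not notice errors of size $o(\sqrt N)$ in the inner products of the rows.

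We handle these errors by an anti-concentration estimate for inner products. Estimates of this type go back to Chakrabarti and Regev \cite{CR}, and Rao and Yehudayoff \cite{RY} proved one for sets $S,S'\subset\{\pm1\}^N$ with $|S||S'|\geq 2^{1.01N}$. We need sets of arbitrarily small exponential size. We split any distribution into few pieces on which linear and quadratic forms concentrate, and we prove a central limit theorem for the inner product of two such pieces.

\begin{definition}
Let $\Omega\subset\R$ be finite and let $\rho$ be a probability measure with support $\Omega$. An \textit{$\Omega$-matrix} is a symmetric matrix with zero diagonal whose other entries lie in $\Omega$. The \textit{Wigner matrix} with entry law $\rho$ is $X_N=A_N/\sqrt N$, where $A_N$ is an $N\times N$ $\Omega$-matrix whose entries above the diagonal are independent with law $\rho$.
\end{definition}

We do not assume that $\rho$ is centred. Adding a bounded diagonal to $A_N$ would change none of the results.

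\begin{notation}
We write $\mu_B$ for the empirical eigenvalue distribution of a symmetric matrix $B$, and $\nu_B$ for the empirical distribution of its entries above the diagonal. We write $m_2(\mu)$ for the second moment of $\mu$ and $d$ for a metric of weak convergence. The lower and upper rates at a probability measure $\mu$ on $\R$ are
\begin{align*}
\cI^-(\mu)&=\lim_{\delta\to0}\liminf_{N\to\infty}-N^{-2}\log\Prob\big(d(\mu_{X_N},\mu)<\delta\big),\\
\cI^+(\mu)&=\lim_{\delta\to0}\limsup_{N\to\infty}-N^{-2}\log\Prob\big(d(\mu_{X_N},\mu)<\delta\big).
\end{align*}
If $\mu$ is centred and $m_2(\mu)\leq(\max\Omega-\min\Omega)^2/4$ we set
\begin{equation}\label{eq:J}
J(\mu)=\frac12\min\Big\{\sum_{a\in\Omega}\nu(a)\log\frac1{\rho(a)}\ :\ \Var(\nu)\geq m_2(\mu)\Big\},
\end{equation}
where $\nu$ runs over the probability measures on $\Omega$. For any other $\mu$ we set $J(\mu)=\infty$.
\end{notation}

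\begin{definition}
Let $\nu$ and $\mu$ be probability measures on $\Omega$ and $\R$ respectively. The pair $(\nu,\mu)$ is \textit{attainable} if there are $\Omega$-matrices $A=A^{(N)}$, one of each size $N$, with $\nu_A\to\nu$ and $\mu_{A/\sqrt N}\to\mu$.
\end{definition}

\begin{theorem}\label{thm:rate}
If $\mu$ is carried by at most two points, then
\[
\cI^-(\mu)=\cI^+(\mu)=J(\mu).
\]
\end{theorem}

\begin{theorem}\label{thm:attainable}
The pair $(\nu,\mu)$ is attainable if and only if $m_2(\mu)\leq\Var(\nu)$ and $\mu$ is centred. Consequently $\cI^+(\mu)\leq J(\mu)$ for every $\mu$, and both rates are finite exactly when $J(\mu)$ is.
\end{theorem}

The sum in (\ref{eq:J}) is the cost of one single matrix with entry distribution $\nu$. No entropy term is subtracted from it. The reason is the following theorem, in which the matrices need not be symmetric.

\begin{theorem}\label{thm:count}
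There is a constant $C=C(\Omega)$ with the following property. Let $0<\eps<1/C$, let $L=\log(1/\eps)$, and let $N\geq N_0(\Omega,\eps)$. For $i\neq j$ let $\Lambda_{ij}$ be a set of at most $L$ real numbers. Then at most
\[
\exp\big(CN^2(\log L)^3/L\big)
\]
matrices in $\Omega^{N\times N}$ have rows $x_1,\dots,x_N$ such that
\begin{equation}\label{eq:constraint}
\dist\big(N^{-1/2}\langle x_i,x_j\rangle,\Lambda_{ij}\big)\leq\eps
\end{equation}
for all but at most $\eps N^2$ ordered pairs $i\neq j$.
\end{theorem}

This is optimal up to the factor $(\log L)^3$, see Remark \ref{rem:sharp}. Below $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|$ is the operator norm.

\begin{corollary}\label{cor:hadamard}
For every $\delta>0$ there is $\eps>0$ such that, for large $N$, each of the conditions
\[
\|AA^T-N\Id\|_F^2\leq\eps N^3,\quad \|A\|\leq(1+\eps)\sqrt N,\quad |\det A|\geq(1-\eps)^NN^{N/2}
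\]
holds for at most $e^{\delta N^2}$ matrices $A\in\{\pm1\}^{N\times N}$. Moreover the square Ising matrix model of \cite{CKPR} has zero residual entropy:
\[
\lim_{\beta\to\infty}\limsup_{N\to\infty}\Big|N^{-2}\log\sum_{A\in\{\pm1\}^{N\times N}}e^{-\beta\|AA^T-N\Id\|_F^2/N}\Big|=0 .
\]
\end{corollary}

We do not prove a full large deviation principle. Our upper bound uses the quadratic equation satisfied by a matrix with two eigenvalues, and we do not know whether Theorem \ref{thm:rate} extends to three atoms.

The paper is arranged as follows. Section \ref{sec:regular} recalls some facts on entropy and decomposes an arbitrary distribution into regular pieces. Section \ref{sec:clt} contains the central limit theorem. In Section \ref{sec:count} we prove Theorem \ref{thm:count} and its corollary. In Section \ref{sec:attainable} we construct matrices with prescribed entries and spectrum, finish the proofs of Theorems \ref{thm:rate} and \ref{thm:attainable}, and evaluate the rate in examples.

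\section{Entropy and regular vectors}\label{sec:regular}

\subsection{Spectral measures and entropy}
We take $d(\mu,\mu')$ to be the supremum of $|\int f\,d\mu-\int f\,d\mu'|$ over the functions $f$ whose Lipschitz constant and total variation are at most $1$. This metric is convex in each argument. By interlacing and the Hoffman--Wielandt inequality, symmetric $N\times N$ matrices satisfy
\begin{equation}\label{eq:perturb}
d(\mu_B,\mu_{B'})\leq\min\big\{N^{-1}\mathrm{rank}(B-B'),\ N^{-1/2}\|B-B'\|_F\big\}.
\end{equation}

We write $\Ent$ for Shannon entropy, $D$ for relative entropy and $I$ for mutual information, with natural logarithms; see \cite{CT}. Recall that $I(x;y)$ is the relative entropy of the joint law with respect to the product of the marginals. For bounded $f$ we have the variational inequality
\begin{equation}\label{eq:DV}
D(\lambda\|\pi)\geq\int f\,d\lambda-\log\int e^f\,d\pi .
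\end{equation}
We write $\Sigma_x$ for the covariance matrix of $x$. If $g$ is a standard Gaussian vector independent of $x$, then
\begin{equation}\label{eq:channel}
I(x;\sqrt t\,x+g)\leq\tfrac12\log\det(\Id+t\Sigma_x).
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\Omega\subset[-1,1]$ and let $L$ be large in terms of $\Omega$. If $x$ is a random vector in $\Omega^N$ and $\Sigma_x$ has exactly $rN$ eigenvalues in $[L^{-2},\infty)$, then $\Ent(x)\leq N(2r\log L+1/L)$.
\end{lemma}

\begin{proof}
Let $y=\sqrt L\,x+g$. Each coordinate of $x$ can be guessed from $y$ with error probability at most $e^{-cL}$, where $c=c(\Omega)>0$. So Fano's inequality gives $\Ent(x|y)\leq N/(4L)$. We bound $I(x;y)$ by (\ref{eq:channel}). The eigenvalues below $L^{-2}$ contribute at most $N/(2L)$. Since $\Tr\,\Sigma_x\leq N$, concavity shows that the others contribute at most $\frac12rN\log(1+L/r)$. This is increasing in $r$, and it is at most $2rN\log L$ when $r\geq L^{-2}$. Hence it is always at most $2rN\log L+N/(4L)$.
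\end{proof}

\subsection{Regular vectors}

\begin{definition}
Let $K\geq1$. Let $x$ be a random vector in $\R^N$ that takes finitely many values and satisfies $|x|^2\leq N$, and put $\bar x=x-\E x$. We say that $x$, or its law, is \textit{$K$-regular} if
\begin{enumerate}
\item[$(R_1)$] $\log\E e^{\langle u,\bar x\rangle}\leq K|u|^2/2$ for all $u\in\R^N$;
\item[$(R_2)$] $\Var(\bar x^TB\bar x)\leq K\|B\|_F^2$ for all symmetric matrices $B$.
\end{enumerate}
\end{definition}

Note that $(R_1)$ implies $\|\Sigma_x\|\leq K$. Eldan \cite{E} introduced decompositions of small entropy cost whose pieces have small covariance; see also \cite{EM}. We also need $(R_2)$, and we get it by optimizing a Gaussian weight over both its centre and its shape.

\begin{lemma}\label{lem:decomposition}
Let $0<\theta<1$ and let $x$ be a random vector that takes finitely many values in the ball $|x|^2\leq N$. Then $x$ can be coupled with an integer valued label $\ell$ such that $\Ent(\ell)\leq\theta N+1$ and the law of $x$ given any value of $\ell$ is $8\theta^{-3}$-regular.
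\end{lemma}

\begin{proof}
Let $\pi$ be the law of $x$. For $z\in\R^N$ and $Q$ positive definite put
\begin{align*}
w_{z,Q}(x)&=\exp\Big(-\frac\theta2(x-z)^T(\Id+Q)(x-z)\Big),\\
\Theta(z,Q)&=\log\int w_{z,Q}\,d\pi+\frac\theta2\big(\log\det Q-\Tr\,Q+N\big).
\end{align*}
Both terms of $\Theta$ are non-positive. The first tends to $-\infty$ as $|z|\to\infty$, uniformly in $Q$. The second tends to $-\infty$ when $Q$ leaves the compact subsets of the positive definite cone. So $\Theta$ has a maximizer $(z,Q)$. Let $\lambda$ be the probability measure proportional to $w_{z,Q}\,\pi$, and let $\Sigma$ be its covariance.

Put $M=\theta(\Id+Q)$. Comparing $\Theta(z,Q)$ with $\Theta(z+M^{-1}u,Q)$ gives
\[
\log\int e^{\langle u,x-z\rangle}d\lambda\leq\tfrac12u^TM^{-1}u\leq|u|^2/(2\theta).
\]
Thus $z$ is the mean of $\lambda$, and $(R_1)$ holds with constant $1/\theta$. For symmetric $B$, the function $s\mapsto\Theta(z,Q+sB)$ has a maximum at $0$. The vanishing of its first derivative for all $B$ gives $Q^{-1}=\Id+\Sigma$, so $\|Q^{-1}\|\leq2/\theta$. The sign of its second derivative gives
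\[
\frac{\theta^2}4\Var_\lambda(\bar x^TB\bar x)\leq\frac\theta2\Tr(Q^{-1}BQ^{-1}B)\leq\frac2\theta\|B\|_F^2 .
\]
Hence $\lambda$ is $8\theta^{-3}$-regular.

Let $p=e^{-\theta N}$. Since $\Theta(z,Q)\geq\Theta(0,\Id)\geq-\theta N$, we have $\int w_{z,Q}\,d\pi\geq p$. As $w_{z,Q}\leq1$, it follows that $\pi=p\lambda+(1-p)\pi'$ for a probability measure $\pi'$. Repeating the argument with $\pi'$, and so on, we get $\pi=\sum_{l\geq1}p(1-p)^{l-1}\lambda_l$ with every $\lambda_l$ regular. The label of this mixture is geometric, and its entropy is at most $\log(1/p)+1$.
\end{proof}

\section{Inner products}\label{sec:clt}

Projections of a high dimensional vector on a Gaussian direction are approximately normal under weak assumptions \cite{DF}. Reeves and Pfister \cite{RP} applied this principle to posterior distributions. In the next theorem neither vector is Gaussian. We observe $x$ in a large amount of Gaussian noise and show that the posterior cumulant generating function is almost quadratic in the direction of $y$.

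\begin{theorem}\label{thm:clt}
Fix $K$. For a sequence of dimensions $N\to\infty$, let $x$ and $y$ be independent centred $K$-regular vectors in $\R^N$, and let $v=N^{-1}\Tr(\Sigma_x\Sigma_y)$. Then for every $r\in\R$,
\[
\E\exp\big(irN^{-1/2}\langle x,y\rangle\big)-e^{-vr^2/2}\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Put $\xi=y/\sqrt N$, so that $|\xi|\leq1$. Fix $\tau\in(0,1)$.

\textbf{Step 1. The observation.} Let $Y_t=tx+B_t$, where $B$ is a Brownian motion in $\R^N$ independent of $(x,y)$. Given $Y_t=h$, the law of $x$ is the original law tilted by $\exp(\langle h,x\rangle-t|x|^2/2)$. Let $m_t(h)$ and $C_t(h)$ be its mean and covariance, so that $\nabla m_t=C_t$. We use the basic identity of stochastic localization \cite{E,EM}: one has $dm_t(Y_t)=C_t(Y_t)\,dW_t$ for a Brownian motion $W$. Therefore
\[
\E|m_T(Y_T)|^2=\int_0^T\E\|C_t(Y_t)\|_F^2\,dt .
\]
By (\ref{eq:DV}) and $(R_1)$, a measure with mean $m$ has relative entropy at least $|m|^2/(2K)$ with respect to the law of $x$. With (\ref{eq:channel}) this gives $\E|m_T(Y_T)|^2\leq2K\,I(x;Y_T)\leq KTN$. So there is $t\in[\tau,2\tau]$, which we now drop from the notation for $Y$, $m$ and $C$, such that
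\begin{equation}\label{eq:pinned}
\E\|C(Y)\|_F^2\leq2KN,\qquad\E|m(Y)|^2\leq2K\tau N .
\end{equation}

\textbf{Step 2. The variance in the direction $\xi$.} Define
\[
q(h)=\xi^TC(h)\xi,\qquad b(h)=N^{-1}m(h)^T\Sigma_y\,m(h),
\]
and $\Phi(h)=|q(h)-v+b(h)|+|\langle\nabla b(h),\xi\rangle|$. We claim that
\begin{equation}\label{eq:Phi}
\E\Phi(Y)=O(N^{-1/2}).
\end{equation}
The vector $\xi$ is independent of $Y$. By $(R_2)$ for $y$, the variance of $q(Y)$ given $Y$ is at most $KN^{-2}\|C(Y)\|_F^2$, and its mean given $Y$ is
\[
N^{-1}\Tr(C(Y)\Sigma_y)=\E\big[N^{-1}x^T\Sigma_yx\,\big|\,Y\big]-b(Y).
\]
The variable $N^{-1}x^T\Sigma_yx$ has mean $v$, and by $(R_2)$ for $x$ its variance is at most $K^3/N$. Together with (\ref{eq:pinned}), this bounds the first term of $\Phi$. The second term is
\[
2N^{-1}|m(Y)^T\Sigma_yC(Y)\xi|\leq2KN^{-1/2}|C(Y)\xi| ,
\]
and $\E|C(Y)\xi|^2\leq KN^{-1}\E\|C(Y)\|_F^2\leq2K^2$. This proves (\ref{eq:Phi}).

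\textbf{Step 3. Moving along $\xi$.} Let
\[
D_s=\exp\big(-s\langle B_t,\xi\rangle/t-s^2|\xi|^2/(2t)\big).
\]
Translating $B_t$ with $x$ and $\xi$ fixed gives $\E[\Phi(Y+s\xi)D_s]=\E\Phi(Y)$. For $|s|\leq1$ we have $D_s\geq\exp(-(|\langle B_t,\xi\rangle|+1)/\tau)$, and $\E\langle B_t,\xi\rangle^2\leq2$. Hence
\[
\Delta:=\int_{-1}^1\Phi(Y+s\xi)\,ds\longrightarrow0\quad\text{in probability.}
\]
Consider the conditional cumulant generating function
\[
\psi(s)=\log\E\big[e^{s\langle x-m(Y),\xi\rangle}\,\big|\,Y,\xi\big].
\]
It satisfies $\psi(0)=\psi'(0)=0$ and $\psi''(s)=q(Y+s\xi)$. Put $V=v-b(Y)$, which is bounded in terms of $K$. Since $|b(Y+s\xi)-b(Y)|\leq\Delta$ for $|s|\leq1$, we get $\int_{-1}^1|\psi''(s)-V|\,ds\leq3\Delta$. Thus
\[
\sup_{|s|\leq1}|\psi(s)-Vs^2/2|\longrightarrow0\quad\text{in probability.}
\]

\textbf{Step 4. Removing the observation.} Convergence of Laplace transforms on $[-1,1]$ implies convergence of characteristic functions. As $V$ is bounded, a subsequence argument shows that
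\[
\E\big[e^{ir\langle x-m(Y),\xi\rangle}\,\big|\,Y,\xi\big]-e^{-Vr^2/2}\longrightarrow0\quad\text{in probability.}
\]
By bounded convergence,
\[
\E e^{ir\langle x,\xi\rangle}=\E\big[e^{ir\langle m(Y),\xi\rangle}e^{-(v-b(Y))r^2/2}\big]+o(1).
\]
Now $0\leq b\leq K$, and (\ref{eq:pinned}) gives $\E\langle m(Y),\xi\rangle^2=\E b(Y)\leq2K^2\tau$. So the right side equals $e^{-vr^2/2}+O_{K,r}(\sqrt\tau)+o(1)$. Since $\tau$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:smallball}
Let $\eps,v>0$ and let $N$ be large in terms of $K$, $\eps$ and $v$. If $x$ and $y$ are independent $K$-regular vectors with $\Tr(\Sigma_x\Sigma_y)\geq vN$, then for every $a\in\R$,
\[
\Prob\big(|N^{-1/2}\langle x,y\rangle-a|\leq\eps\big)\leq(2\eps/\sqrt v)^{1/4}.
\]
\end{corollary}

\begin{proof}
Call this probability $p$. Let $x',y'$ be independent copies of $x,y$, and put $\tilde x=(x-x')/2$ and $\tilde y=(y-y')/2$. By two applications of the Cauchy--Schwarz inequality, with probability at least $p^4$ the event holds for all four of $(x,y)$, $(x,y')$, $(x',y)$ and $(x',y')$. In that case $|N^{-1/2}\langle\tilde x,\tilde y\rangle|\leq\eps$.

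The vector $\tilde x$ is centred with covariance $\Sigma_x/2$. It is $K^2$-regular, because $(R_1)$ is clear and
\[
16\Var(\tilde x^TB\tilde x)=2\Var(\bar x^TB\bar x)+4\Tr(B\Sigma_xB\Sigma_x).
\]
The same holds for $\tilde y$. By Theorem \ref{thm:clt}, along any sequence of such pairs with $N\to\infty$, every limit law of $N^{-1/2}\langle\tilde x,\tilde y\rangle$ is normal with variance in $[v/4,K^2]$. Such a law gives $[-\eps,\eps]$ mass at most $4\eps/\sqrt{2\pi v}<2\eps/\sqrt v$.
\end{proof}

\section{Counting matrices with prescribed inner products}\label{sec:count}

We reveal the rows of a matrix in a random order. A row has entropy $O(N)$ at the start. The next proposition shows that, as long as the hidden rows keep entropy of order $N$, each revealed row removes a large amount from them. So their entropy is used up after a small fraction of the rows.

Dividing all entries by a constant larger than $1$ preserves the hypothesis of Theorem \ref{thm:count}, with rescaled sets $\Lambda_{ij}$. In its proof we may therefore assume $\Omega\subset[-1,1]$. We take $L=\log(1/\eps)$ large in terms of $\Omega$, and then $N$ large in terms of both. We put
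\[
\gamma=\frac{L}{400(\log L)^2}.
\]

\begin{proposition}\label{prop:information}
Let $S\subset\{1,\dots,N\}$ have size $n\geq N/2$. Let $(x_i)_{i\in S}$ be random vectors in $\Omega^N$, with any joint law, which almost surely satisfy $(\ref{eq:constraint})$ for all but at most $\eps N^2$ ordered pairs. Put $u=(nN)^{-1}\sum_i\Ent(x_i)$. Then
\[
\frac1{n(n-1)}\sum_{i\neq j}I(x_i;x_j)\geq\gamma\,(u-6/L)_+^2 .
\]
\end{proposition}

\begin{proof}
We may assume $u\geq6/L$. Apply Lemma \ref{lem:decomposition} with $\theta=1/L$ to each $x_i$. Given all the vectors, we draw the labels $\ell_i$ independently, each from its conditional law given $x_i$. Then
\[
I(x_i;x_j)=I\big((x_i,\ell_i);(x_j,\ell_j)\big).
\]
Let $\Sigma_i$ be the covariance of $x_i$ given $\ell_i$. Let $P_i$ be its spectral projection for $[L^{-2},\infty)$, and put $r_i=N^{-1}\Tr\,P_i$. These are functions of $\ell_i$. By Lemma \ref{lem:rank},
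\[
\Ent(x_i)\leq\Ent(\ell_i)+\Ent(x_i|\ell_i)\leq N(2\,\E r_i\log L+3/L).
\]
So $r=n^{-1}\sum_i\E r_i$ satisfies
\begin{equation}\label{eq:r}
r\geq\frac u{4\log L}\geq\frac1{L\log L}.
\end{equation}

Put $w_{ij}=N^{-1}\Tr(P_iP_j)\in[0,1]$. For every value of the labels,
\[
\frac1{n^2}\sum_{i,j}w_{ij}=\frac1N\Big\|\frac1n\sum_iP_i\Big\|_F^2\geq\Big(\frac1n\sum_ir_i\Big)^2 .
\]
Hence the average of $\E w_{ij}$ over $i\neq j$ is at least $r^2-1/n$. Let $E_{ij}$ be the event that $w_{ij}\geq L^{-3}$ and (\ref{eq:constraint}) holds. Using (\ref{eq:r}) and $\eps=e^{-L}$,
\[
\frac1{n(n-1)}\sum_{i\neq j}\Prob(E_{ij})\geq r^2-\frac1n-L^{-3}-5\eps\geq\frac{r^2}2 .
\]

Next we bound the probability of $E_{ij}$ under the product of the laws of $(x_i,\ell_i)$ and $(x_j,\ell_j)$. Under this law, given the labels, $x_i$ and $x_j$ are independent and $8L^3$-regular. If $w_{ij}\geq L^{-3}$, then $\Tr(\Sigma_i\Sigma_j)\geq L^{-4}\Tr(P_iP_j)\geq L^{-7}N$. By Corollary \ref{cor:smallball} and a union bound over $\Lambda_{ij}$, the probability is at most
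\[
L(2\eps L^{7/2})^{1/4}\leq e^{-L/5}.
\]
Now (\ref{eq:DV}), with $f$ equal to $L/10$ on $E_{ij}$ and $0$ elsewhere, gives
\[
I(x_i;x_j)\geq\frac L{10}\Prob(E_{ij})-e^{-L/10}.
\]
By (\ref{eq:r}), the average of the right side over $i\neq j$ is at least $Lr^2/25\geq\gamma u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $A$ be uniform on the set to be counted, which we may assume non-empty. Write $x_T=(x_j)_{j\in T}$. For $0\leq k<N$ let $h_k$ be the average of $\Ent(x_i|x_T)$ over all sets $T$ of size $k$ and all $i\notin T$. Averaging the chain rule over all orderings of the rows gives $\Ent(A)=\sum_kh_k$.

The difference $h_k-h_{k+1}$ is the average of $I(x_i;x_j|x_T)$ over $|T|=k$ and distinct $i,j\notin T$. In particular $h_k$ is non-increasing. Put $a_k=(h_k/N-6/L)_+$. For $k\leq N/2$ we apply Proposition \ref{prop:information} to the law of the remaining rows given $x_T$. Averaging and using Jensen's inequality, we obtain
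\[
h_k-h_{k+1}\geq\gamma a_k^2 .
\]
If $a_{k+1}>0$, this gives $1/a_{k+1}-1/a_k\geq\gamma/N$. Hence $a_k\leq N/(\gamma k)$ for $1\leq k\leq N/2+1$, and by monotonicity $a_k\leq2N/(\gamma k)$ for all $k\geq1$. We also have $a_k\leq\log|\Omega|$. We use the last bound for $k\leq N/\gamma$ and the previous one for larger $k$. The result is
\[
\Ent(A)\leq\frac{6N^2}L+CN^2\frac{\log\gamma}\gamma\leq C'N^2\frac{(\log L)^3}L .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Omega=\{\pm1\}$ and $k=\lfloor N/(2L)\rfloor$. Choose the first $k$ rows freely and let all other rows be $(1,\dots,1)$. The Gram matrix is then described by $n=\binom{k+1}2$ numbers of the form $N^{-1/2}\langle x_i,x_j\rangle$. For at least half of the choices their squares sum to at most $2n$. After rounding to $\eps\mathbb Z$, such vectors take at most $(C/\eps)^n$ values. So one value is shared by at least $2^{kN-1}(\eps/C)^n\geq e^{cN^2/L}$ matrices.
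\end{remark}

The weak topology also ignores perturbations of small rank. We absorb them by a net.

\begin{proposition}\label{prop:quadratic}
Let $b,c\in\R$ and $\delta>0$. There is $\eta>0$ such that, for large $N$, at most $e^{\delta N^2}$ matrices $A\in\Omega^{N\times N}$ have the property that
\[
M=N^{-1}AA^T-bN^{-1/2}A-c\,\Id
\]
has at most $\eta N$ singular values larger than $\eta$.
\end{proposition}

\begin{proof}
Here $C$ denotes constants that depend only on $\Omega$, $b$ and $c$. The singular values of $M$ sum to at most $CN$. Let $k=\lceil\eta N\rceil$. The singular value decomposition gives $N\times k$ matrices $V,W$ with
\[
\|V\|_F^2=\|W\|_F^2\leq CN,\qquad\|M-VW^T\|_F^2\leq\eta^2N .
\]
Round the entries of $V$ and $W$ to neighbouring points of $\eta N^{-1/2}\mathbb Z$, independently and without bias. The rounded matrices satisfy
\[
\E\|\tilde V\tilde W^T-VW^T\|_F^2\leq\eta^2\|V\|_F^2+\eta^2\|W\|_F^2+\eta^4k .
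\]
So for some outcome, $Z=\tilde V\tilde W^T$ satisfies $\|M-Z\|_F^2\leq C\eta^2N$. After rescaling, $(\tilde V,\tilde W)$ is an integer vector of dimension $2Nk$ and squared length at most $CN^2/\eta^2$. Hence $Z$ lies in a fixed family of at most $(C/\eta^3)^{Nk}$ matrices.

The off-diagonal entries of $M-Z$ give
\[
\sum_{i\neq j}\big(N^{-1/2}\langle x_i,x_j\rangle-bA_{ij}-\sqrt NZ_{ij}\big)^2\leq C\eta^2N^2=:\eps^3N^2 .
\]
Thus (\ref{eq:constraint}) holds for all but $\eps N^2$ pairs, with $\Lambda_{ij}=b\Omega+\sqrt NZ_{ij}$. We apply Theorem \ref{thm:count} for each $Z$ and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hadamard}]
The eigenvalues $\lambda_i$ of $AA^T/N$ have mean $1$. Under each of the first two conditions their variance is at most $3\eps$. Under the third, the mean of $\lambda_i-1-\log\lambda_i$ is at most $-2\log(1-\eps)$. In every case Proposition \ref{prop:quadratic} applies with $b=0$ and $c=1$ once $\eps$ is small.

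It follows that the partition function is at most $e^{\delta N^2}+2^{N^2}e^{-\beta\eps N^2}$. For the lower bound, Hadamard matrices exist in all orders $2^i12^j$. Since $\log12/\log2$ is irrational, the ratio of consecutive such orders tends to $1$. An $N\times N$ corner of a Hadamard matrix of order $(1+o(1))N$ has norm at most $(1+o(1))\sqrt N$, so it contributes $e^{-o(N^2)}$ to the sum.
\end{proof}

\section{Characterization of the attainable spectra}\label{sec:attainable}

We start with the necessary condition in Theorem \ref{thm:attainable}.

\begin{lemma}\label{lem:necessary}
If $\nu_A\to\nu$ and $\mu_{A/\sqrt N}\to\mu$ along a sequence of $\Omega$-matrices with $N\to\infty$, then $m_2(\mu)\leq\Var(\nu)$ and $\mu$ is centred.
\end{lemma}

\begin{proof}
Subtract the mean of $\nu_A$ from all entries of $A$ and divide by $\sqrt N$. By (\ref{eq:perturb}), the spectral measures of the new matrices still tend to $\mu$. Their means tend to $0$ and their second moments tend to $\Var(\nu)$. The claim follows from Fatou's lemma and uniform integrability.
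\end{proof}

For the converse we will use that attainable pairs form a closed set, which follows by a diagonal argument.

\subsection{Patterns}
We build matrices out of blocks that act on different Fourier modes. This device underlies the strongly regular graphs of Wallis \cite{Wa} and the Steiner frames of \cite{FMT}. In place of a block design we use the following theorem of Pippenger and Spencer \cite{PS}, in the form given by Kahn \cite{K}. For every $r$ and $\eta>0$ there is $\beta>0$ with this property: if an $r$-uniform hypergraph has all degrees at most $D$, and any two vertices lie in at most $\beta D$ common edges, then its edges can be split into at most $(1+\eta)D$ matchings.

For a finite vector space $V$ over $\F_2$, let $\widehat V$ be its group of characters, and let $\widehat F(\xi)=|V|^{-1}\sum_zF(z)\xi(z)$. We write $[k]=\{1,\dots,k\}$.

\begin{definition}
A \textit{$\nu$-pattern} consists of a simple graph $([k],E)$, a space $V$, a non-empty set $R\subset\widehat V\setminus\{1\}$, and functions $F_e:V\to\Omega$ for $e\in E$. We require that each $F_e$ has law $\nu$ under the uniform measure, and that $\widehat F_e$ is supported in $R\cup\{1\}$. We let $\widehat F(\xi)$ be the symmetric $k\times k$ matrix with entry $\widehat F_e(\xi)$ at each edge $e$ and $0$ elsewhere, and we put $\mathbf F=\bigoplus_{\xi\in R}\widehat F(\xi)$.
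\end{definition}

By Parseval's identity,
\begin{equation}\label{eq:parseval}
m_2(\mu_{\mathbf F})=\frac{2|E|}{k|R|}\Var(\nu).
\end{equation}

\begin{lemma}\label{lem:packing}
Suppose that for all $c,\eps>0$ there are a $\nu$-pattern and $j\in\mathbb Z$ such that $B=2^jc\,\mathbf F$ satisfies $d(\mu_B,\mu)<\eps$ and $m_2(\mu_B)<\Var(\nu)$. Then $(\nu,\mu)$ is attainable.
\end{lemma}

\begin{proof}
Let $l=\lceil\log_2\sqrt N\rceil$. Every sequence of sizes $N\to\infty$ has a subsequence along which $2^l/\sqrt N$ tends to some $c\in[1,2]$. It suffices to approximate $(\nu,\mu)$ within $\eps+o(1)$ along such a subsequence, for every $\eps$. Take the pattern given for $c$ and $\eps$. Let $Z$ be a vector space over $\F_2$ of size $2^{l+j}$ and let $M=\lfloor N/|Z|\rfloor$. Then $|Z|/\sqrt N\to2^jc$ and $|Z|/M\to(2^jc)^2$.

We define a hypergraph with two kinds of vertices: the \textit{pairs} of elements of $[M]$, and the \textit{slots} $(i,\zeta)\in[M]\times(\widehat Z\setminus\{1\})$. Each injection $\iota:[k]\to[M]$ and linear surjection $T:Z\to V$ give the edge
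\[
\{\iota(e):e\in E\}\cup\{(\iota(p),\xi\circ T):p\in[k],\ \xi\in R\}.
\]
These edges form one orbit of $S_M\times GL(Z)$. The proportion of edges containing a given slot is $\pi=k|R|/(M(|Z|-1))$, which is of order $M^{-2}$. The proportion containing a given pair is $|E|/\binom M2$. By (\ref{eq:parseval}), its ratio to $\pi$ tends to $m_2(\mu_B)/\Var(\nu)<1$. Two distinct vertices together prescribe at least three elements of $[M]\sqcup\widehat Z$, and $GL(Z)$ is doubly transitive on $\widehat Z\setminus\{1\}$. So the proportion of edges containing both is $O(M^{-3})$. The theorem quoted above now gives a matching with at least $(1-o(1))/\pi$ edges. It covers all but a proportion $o(1)$ of the slots.

We define a symmetric matrix indexed by $[M]\times Z$. For each edge of the matching fix $(\iota,T)$ producing it. For $e=\{p,q\}\in E$, let the entry at $((\iota(p),z),(\iota(q),z'))$ be $F_e(T(z+z'))$. Make every other off-diagonal block constant, using each $a\in\Omega$ on a proportion $\nu(a)$ of these blocks, up to rounding. Let the diagonal blocks be zero for now.

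All blocks are diagonal in the basis of characters of $Z$. In this basis the matrix splits into an $M\times M$ part for the trivial character and a part indexed by the slots. Because the edges of the matching are disjoint, the second part is a direct sum of copies of $|Z|\mathbf F$, one for each edge, and of a zero matrix on the uncovered slots. So the spectral measure of the matrix divided by $\sqrt N$ tends to $\mu_B$.

Finally we enlarge the matrix to size $N$ and put an element of $\Omega$ in the $O(N^{3/2})$ off-diagonal positions that are new or lie in diagonal blocks. By (\ref{eq:perturb}) this does not change the limit. The entry distribution tends to $\nu$.
\end{proof}

\subsection{Sign matrices}

\begin{proposition}\label{prop:signs}
Let $\nu$ be uniform on $\{\pm1\}$. If $\mu$ is centred and $m_2(\mu)\leq1$, then $(\nu,\mu)$ is attainable.
\end{proposition}

\begin{proof}
We can approximate $\mu$ by the uniform measure on $k\geq2$ numbers with sum zero and mean square less than $1$. A traceless symmetric matrix is orthogonally similar to one with zero diagonal. So by closedness we may assume that $\mu=\mu_P$ and $m_2(\mu)<1$, where $P$ is a symmetric $k\times k$ matrix whose entries vanish exactly on the diagonal.

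We use the unbiased bases of Wocjan and Beth \cite{WB}. Let $\mathcal T$ be the set of numbers $2^a12^b$ with $a,b\geq k$. The ratio of its consecutive elements tends to $1$. For $t=2^a12^b$, the ring $\F_{2^{a+2b}}\times\F_{3^b}$ has $t$ elements, and it contains $g_1,\dots,g_k$ whose pairwise differences are invertible. Let $\mathsf H$ be a Hadamard matrix indexed by this ring. For $p\in[k]$ the matrix
\[
O_p\big((x,y),(u,w)\big)=t^{-1/2}\,\mathsf H_{x,u}\,\mathbf 1_{\{y=w+g_px\}}
\]
is orthogonal. For $p\neq q$ all entries of $O_p^TO_q$ are $\pm1/t$, because two lines with slopes $g_p$ and $g_q$ meet in exactly one point.

Take one such family with parameter $t_0\in\mathcal T$. For each pair $\{p,q\}\subset[k]$ take another, with parameter $t_{pq}\in\mathcal T$, and in this one replace $O_q$ by $O_p$. Let $U_p$ be the tensor product of the $p$-th matrices of all the families, and put $\Pi=t_0\prod_{p<q}t_{pq}$. For $p\neq q$, the entries of $U_p^TU_q$ lie in $\{0,\pm t_{pq}/\Pi\}$. Let $\Gamma$ be the block matrix with zero diagonal blocks and
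\[
\Gamma_{pq}=\sgn(P_{pq})\frac\Pi{t_{pq}}U_p^TU_q\qquad(p\neq q).
\]
It is symmetric with entries in $\{0,\pm1\}$. For any $s>0$ it is orthogonally similar to $(\Pi/s)P'\otimes\Id$, where $P'$ has zero diagonal and $P'_{pq}=\sgn(P_{pq})\,s/t_{pq}$.

Let $c>0$. Taking $s$ large, we choose the $t_{pq}$ so that $P'$ is as close to $P$ as we wish. We then choose $t_0$ and $j$ so that $2^jc\,\Pi/s$ is as close to $1$ as we wish. Consider the graph whose edges $e$ are the positions of the non-zero entries $\Gamma_e$, with $V=\F_2$ and $F_e(z)=\Gamma_e(-1)^z$. This is a $\nu$-pattern with $\mathbf F=\Gamma$, and Lemma \ref{lem:packing} applies.
\end{proof}

\subsection{General entries}
For a general $\nu$, a block has many Fourier modes, and we must control their signs and sizes separately. Quadratic Gauss sums take care of the signs.

\begin{lemma}\label{lem:gauss}
Let $G$ be a finite vector space over $\F_2$, and let a sign $\sigma_e$ be given for each pair $e=\{p,q\}\subset[n]$. For every large enough finite field $\K$ of characteristic $2$ there are maps $Q_e:\K^2\to G$ with the following property. For each $\chi\in\widehat G\setminus\{1\}$ and each character $\xi$ of $\K^2$, there are signs $u_1,\dots,u_n$ such that
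\[
\widehat{\chi\circ Q_e}(\xi)=\sigma_eu_pu_q/|\K|\qquad\text{for all }e=\{p,q\}.
\]
\end{lemma}

\begin{proof}
Let $\be(x)=(-1)^{\Tr_{\K/\F_2}x}$, so that $\be(x^2)=\be(x)$. We choose distinct $c_1,\dots,c_n\in\K$ in turn, so that for each $p$ the elements $(c_p+c_q)^{-1}$ with $q<p$ are linearly independent over $\F_2$. This is possible when $|\K|>n2^n$, since each non-empty sum of the rational functions $(X+c_q)^{-1}$ has fewer than $n$ zeros. The trace form is non-degenerate, so we can next choose $g_1,\dots,g_n\in\K$ in turn with
\[
\be\big((g_p+g_q)/(c_p+c_q)\big)=\sigma_{\{p,q\}} .
\]
Fix an $\F_2$-linear surjection $\pi:\K\to G$. For $e=\{p,q\}$ write $c=c_p+c_q$ and $g=g_p+g_q$, and define
\[
Q_e(x,y)=\pi\big(c^{-1}(x^2+xy+gc^{-1}y^2)\big).
\]
We have $\chi(\pi(x))=\be(\theta x)$ for some $\theta\neq0$, and $\xi(x,y)=\be(ax+by)$ for some $a,b\in\K$. Put $\lambda=\theta/c$. Since $\be(\lambda x^2)=\be(\lambda^{1/2}x)$, the sum over $x$ in the Fourier coefficient vanishes unless $y=\lambda^{-1/2}+a/\lambda$. Substituting this value and using $\be(b\lambda^{-1/2})=\be(b^2/\lambda)$, we get
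\[
\widehat{\chi\circ Q_e}(\xi)=|\K|^{-1}\,\be(g/c)\,\be\big((ga^2+c(b^2+ab))/\theta\big).
\]
The claim holds with $u_p=\be\big((g_pa^2+c_p(b^2+ab))/\theta\big)$.
\end{proof}

\begin{proposition}\label{prop:general}
If $\mu$ is centred and $m_2(\mu)\leq\Var(\nu)$, then $(\nu,\mu)$ is attainable.
\end{proposition}

\begin{proof}
If $\Var(\nu)=0$ we take all off-diagonal entries equal. Otherwise, by closedness, we may assume that the masses of $\nu$ are dyadic rationals and that $v=m_2(\mu)$ satisfies $0<v<\Var(\nu)$. Then $\nu$ is the law of a function $f$ on a finite vector space $G$ over $\F_2$. Let $\Psi$ be the set of non-trivial characters $\psi$ with $\widehat f(\psi)\neq0$. We fix $c>0$ and build a pattern for Lemma \ref{lem:packing}.

\textbf{Step 1. One sign matrix for each mode.} Fix $k\geq2$ and let $s=2^l\sqrt v/c$, where $l$ is an integer. The symbol $o(1)$ refers to $l\to\infty$. By the prime number theorem there are primes $n_\psi>k$, for $\psi\in\Psi$, with
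\[
|\widehat f(\psi)|\sqrt{kn_\psi}=(1+o(1))s .
\]
Apply Proposition \ref{prop:signs} to the dilation of $\mu$ with variance $1$. Take the resulting matrix of size $kn_\psi$, index it by $[k]\times\F_{n_\psi}$, and replace its $k$ diagonal blocks by zeros. Call the result $S_\psi$, and put $B_\psi=(\sqrt v/s)|\widehat f(\psi)|S_\psi$. By (\ref{eq:perturb}),
\begin{equation}\label{eq:Bpsi}
d(\mu_{B_\psi},\mu)\leq\sqrt{v/k}+o(1),\qquad m_2(\mu_{B_\psi})\leq v+o(1).
\end{equation}

\textbf{Step 2. The pattern.} The graph has vertex set $[k]\times\prod_{\psi\in\Psi}\F_{n_\psi}$. Two vertices $(a,(i_\psi))$ and $(a',(i'_\psi))$ form an edge $e$ when $a\neq a'$. To this edge we attach the slopes and signs
\[
\kappa_\psi(e)=\frac{i_\psi-i'_\psi}{a-a'}\in\F_{n_\psi},\qquad\sigma^\psi_e=\sgn(\widehat f(\psi))\,S_\psi\big((a,i_\psi),(a',i'_\psi)\big).
\]
Extend $\sigma^\psi$ arbitrarily to the non-edges. We apply Lemma \ref{lem:gauss} to $\sigma^\psi$ twice, always with the same field $\K$. The first time we get maps $Q_e^\psi$ with values in $G$, and the second time maps $\widetilde Q^\psi_e$ with values in $\ker\psi$.

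Let $V$ be the space with coordinates $z_0\in G$, $z_{\psi,\kappa}\in\ker\psi$ and $w_\psi,\tilde w_\psi\in\K^2$, where $\psi\in\Psi$ and $\kappa\in\F_{n_\psi}$. Define $F_e=f\circ W_e$, where
\[
W_e=z_0+\sum_{\psi\in\Psi}\Big(z_{\psi,\kappa_\psi(e)}+Q_e^\psi(w_\psi)+\widetilde Q^\psi_e(\tilde w_\psi)\Big).
\]
The term $z_0$ makes $W_e$ uniform on $G$, so $F_e$ has law $\nu$.

\textbf{Step 3. Its spectrum.} We have $F_e=\widehat f(1)+\sum_{\chi\in\Psi}\widehat f(\chi)\,\chi\circ W_e$. Each $\chi\circ W_e$ is a product of functions of separate coordinates. Moreover $\chi\in\Psi$ is trivial on $\ker\psi$ exactly when $\psi=\chi$.

For $\chi\in\Psi$ and a list of slopes $\kappa=(\kappa_\psi)_{\psi\neq\chi}$, let $R_{\chi,\kappa}$ be the set of characters
\[
\chi\Big(z_0+\sum_{\psi\neq\chi}z_{\psi,\kappa_\psi}\Big)\,\zeta ,
\]
where $\zeta$ is any character of the coordinates $w_\psi$ and $\tilde w_\psi$ other than $\tilde w_\chi$. These sets are disjoint. If $R$ is their union, then every $\widehat F_e$ is supported in $R\cup\{1\}$.

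Let $\xi\in R_{\chi,\kappa}$ and $e=\{p,q\}$. Then $\widehat F_e(\xi)=0$ unless $\kappa_\psi(e)=\kappa_\psi$ for all $\psi\neq\chi$. When the slopes agree, Lemma \ref{lem:gauss} produces the sign $\sigma_e^\psi$ twice for each $\psi\neq\chi$ and once for $\psi=\chi$. Thus
\[
\widehat F_e(\xi)=|\K|^{1-2|\Psi|}\,\widehat f(\chi)\,\sigma_e^\chi\,u_pu_q
\]
for some signs $u_p$ that depend on $\xi$.

The edges with these slopes are exactly those whose two ends have the same value of $(i_\psi-a\kappa_\psi)_{\psi\neq\chi}$. Each level set of this function is identified with $[k]\times\F_{n_\chi}$ through the coordinates $(a,i_\chi)$. So after conjugation by the signs $u_p$, the matrix $\widehat F(\xi)$ is a direct sum of copies of $|\K|^{1-2|\Psi|}|\widehat f(\chi)|S_\chi$.

Choose $j$ with $2^j|\K|^{1-2|\Psi|}=2^{-l}$. Since $2^{-l}c=\sqrt v/s$, the matrix $2^jc\,\mathbf F$ is similar to a direct sum of copies of the matrices $B_\chi$. By (\ref{eq:Bpsi}) and the convexity of $d$, the hypothesis of Lemma \ref{lem:packing} holds if we take first $k$ and then $l$ large.
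\end{proof}

\subsection{The rate}
Write $h(\nu)=\frac12\sum_a\nu(a)\log(1/\rho(a))$. For every $\Omega$-matrix $A$ of size $N$,
\begin{equation}\label{eq:single}
\Prob(A_N=A)=e^{-N(N-1)h(\nu_A)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:attainable}]
The equivalence is Lemma \ref{lem:necessary} together with Proposition \ref{prop:general}. If $J(\mu)<\infty$, let $\nu$ be a minimizer in (\ref{eq:J}). Then $(\nu,\mu)$ is attainable, and (\ref{eq:single}) gives $\cI^+(\mu)\leq h(\nu)=J(\mu)$.

The largest variance of a measure on $\Omega$ is $(\max\Omega-\min\Omega)^2/4$. So if $J(\mu)=\infty$, Lemma \ref{lem:necessary} and compactness show that the event $d(\mu_{X_N},\mu)<\delta$ is empty for some $\delta>0$ and all large $N$. Both rates are then infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
It remains to show that $\cI^-(\mu)\geq J(\mu)$ when $J(\mu)$ is finite. Fix $\alpha>0$, and let $\mathcal A_{N,\delta}$ be the set of $\Omega$-matrices of size $N$ with $d(\mu_{A/\sqrt N},\mu)<\delta$. By Lemma \ref{lem:necessary} and compactness, if $\delta$ is small and $N$ is large, then $h(\nu_A)\geq J(\mu)-\alpha$ for every $A\in\mathcal A_{N,\delta}$.

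Choose $p(t)=t^2-bt-c$ vanishing on the support of $\mu$. Let $\eta$ be given by Proposition \ref{prop:quadratic} for the alphabet $\Omega\cup\{0\}$ and the bound $e^{\alpha N^2}$. The closed set $\{|p|\geq\eta\}$ has $\mu$-measure zero. Hence for small $\delta$, every $A\in\mathcal A_{N,\delta}$ is such that $p(A/\sqrt N)$ has at most $\eta N$ singular values larger than $\eta$. So $|\mathcal A_{N,\delta}|\leq e^{\alpha N^2}$ for large $N$. With (\ref{eq:single}) this gives $\cI^-(\mu)\geq J(\mu)-2\alpha$, and $\alpha$ is arbitrary.
\end{proof}

\subsection{Computation of the rate in examples}
We close with three models. In each of them $\mu$ is a centred measure on two points with variance $v$.

If $\rho$ is uniform on $\Omega$, then $h(\nu)$ does not depend on $\nu$ and the rate is $\frac12\log|\Omega|$ whenever it is finite. For random signs it is therefore
\[
\tfrac12\log2\quad\text{if }v\leq1,\qquad\infty\quad\text{if }v>1 .
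\]
On the exponential scale, having a spectrum close to $\mu$ is as unlikely as being equal to one fixed matrix.

For the graph $G(N,p)$ with $p\leq1/2$, the cost $h(\nu)$ is non-decreasing in the edge density $q$, and the constraint is $q(1-q)\geq v$. For $v\leq1/4$ the rate is
\[
\frac12\Big(q\log\frac1p+(1-q)\log\frac1{1-p}\Big),\qquad q=\frac12-\sqrt{\frac14-v}.
\]
At the typical variance $v=p(1-p)$ this is half the entropy of one edge.

Lastly let $\rho(\pm1)=p/2$ and $\rho(0)=1-p$, with $p\leq2/3$. Here $\Var(\nu)\leq1-\nu(0)$, with equality for symmetric $\nu$. For $v\leq1$ the rate is
\[
\frac12\Big(v\log\frac2p+(1-v)\log\frac1{1-p}\Big).
\]

\end{document}
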